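# The Pólya–Carlson dichotomy for compact group automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Miles and Ward conjectured that the zeta function of a compact group automorphism is either rational or has its circle of convergence as a natural boundary. We disprove this, already for a one-dimensional solenoid. We then prove a corrected dichotomy for every ergodic automorphism of finite entropy $h$ on a finite-dimensional compact abelian group: either $|z|=e^{-h}$ is a natural boundary, or a power of the zeta function is meromorphic in a larger disc. An arithmetic criterion decides which case occurs. The main tool is a Pólya–Carlson theorem for coefficients with arbitrary denominators. We also show that the original conjecture holds for almost every $S$-integer system.

## 1. Introduction

Let $\theta$ be an automorphism of a compact metrizable abelian group $X$. Let $F(n)$ be the number of fixed points of $\theta^n$, and put
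$$\zeta_\theta(z)=\exp\sum_{n\ge1}\frac{F(n)}n z^n .$$
For hyperbolic systems of entropy $h$, orbit counting rests on the continuation of $\zeta_\theta$ past $|z|=e^{-h}$. Everest, Miles, Stevens and Ward [EMSW] counted orbits in non-hyperbolic systems for which this continuation can fail. We determine exactly when it exists.

The basic examples are the $S$-integer systems of [CEW]. Let $\mathbb K$ be a global field and let $\xi\in\mathbb K^*$ have infinite order. Partition the set $\mathcal U$ of non-archimedean places with $|\xi|_v=1$ as $S\sqcup T$. Let $\theta_{\xi,T}$ be dual to multiplication by $\xi$ on $\{x\in\mathbb K:|x|_v\le1\text{ for all }v\in T\}$. With normalized absolute values, its periodic point count is
$$F_T(n)=\prod_{v\in T}|\xi^n-1|_v^{-1}.\tag{1}$$

### Previous results

Everest, Stangoe and Ward [ESW] found a natural boundary for $\xi=2$, $S=\{3\}$. Bell, Miles and Ward [BMW] then proposed the following.

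**Conjecture.** The zeta function of a compact group automorphism is either rational or has its circle of convergence as a natural boundary.

They proved it for solenoids with $S$ finite and no eigenvalue of modulus one. They also proved it for one-dimensional solenoids with $T$ finite or extremely sparse. Baril Boudreau, Holmes and Nguyen [BHN] removed the eigenvalue condition for finite $S$, and noted that no general approach was known for infinite $S$. Zero-dimensional cases are treated in [MW] and [BGNS]. For random $S$, Ward [W1, W2] proved in certain families that $\zeta_\theta$ is almost surely irrational, or not algebraic.

### New results

**Theorem A.** The conjecture is false.

(a) There is an ergodic automorphism of a one-dimensional solenoid, of entropy $\log2$, with
$$\zeta_\theta(z)=(1-z)\prod_{k\ge0}\left(\frac{1+2z^{2^k}}{1-2z^{2^k}}\right)^{1/2^{k+1}}.$$
Its only singularities on its circle of convergence are the branch points $\pm\frac12$.

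(b) There is an ergodic automorphism of a two-dimensional solenoid with $\zeta_\theta(z)=(1+z)/\sqrt{1-4z^2}$.

Our main theorem shows that, on the circle $|z|=e^{-h}$, the behaviour in (a) is the only kind of exception.

Call $\theta$ *admissible* if it is ergodic, its entropy $h$ is finite, and $X$ has finite topological dimension. This includes all ergodic automorphisms of solenoids, and all $S$-integer systems with arbitrary $S$ in any characteristic. An admissible $\theta$ has a characteristic polynomial $f\in\mathbb Z[t]$ (see §5). Put
$$A(n)=\prod_{\upsilon^n=1}|f(\upsilon)|,\qquad H(n)=A(n)/F(n).$$
We shall see that $H(n)$ is a positive integer and that $\zeta_\theta$ is holomorphic in $|z|<e^{-h}$. For an $S$-integer system, $H(n)=\prod_{v\in S}|\xi^n-1|_v^{-1}$.

**Theorem B.** For every admissible $\theta$, exactly one of the following holds.

(i) The circle $|z|=e^{-h}$ is a natural boundary of $\zeta_\theta$.

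(ii) There are $q\ge1$, $c>0$, and a set $\mathcal D$ of divisors of $q$, closed under taking divisors, with the following property. If $\gcd(n,q)\in\mathcal D$ then $H(n)=H(\gcd(n,q))$, and $H(n)\ge e^{cn}$ for all other large $n$.

In case (ii), a positive integer power of $\zeta_\theta$ is meromorphic in a disc of radius greater than $e^{-h}$.

**Corollary B′.** Suppose that $\theta$ is admissible and that $\limsup_n\frac1{kn}\log F(kn)=h$ for every $k\ge1$. Then the conjecture holds for $\theta$, and $\zeta_\theta$ is rational if and only if $H\equiv1$.

In particular, the conjecture holds whenever $\frac1n\log F(n)\to h$.

For infinite $S$, little is known about the integers $H(n)$. We therefore prove a theorem that assumes nothing about them. Write $\|y\|$ for the *house* of an algebraic number $y$, the largest modulus of its conjugates.

**Theorem C.** Let $K\subset\mathbb C$ be a number field. Let $b_n=G_n/H_n$, where $G_n\in O_K$ satisfies $\|G_n\|\le e^{o(n)}$ and the $H_n$ are arbitrary positive integers. Let $D(n)=\prod_j(1-\alpha_j^n)$ be a finite, possibly empty, product, where the $\alpha_j\in K$ have modulus one and are not roots of unity.

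Suppose that $\sum D(n)b_nz^n$ continues analytically across some point of the unit circle. Then there are $q\ge1$ and $c>0$ such that, on each residue class modulo $q$, one of the following holds:

- $b_n$ equals a fixed rational function of $n$ for all large $n$;
- $|b_n|\le e^{-cn}$ for all large $n$.

The case $G_n\in\mathbb Z$, $H_n=1$, $D=1$ is the classical Pólya–Carlson theorem. The criterion of [BGNS] requires a subexponential least common multiple of the denominators, outside a sparse set of indices. That of [BHN] requires the perturbing sequence to be polynomial on most residue classes in advance. Theorem C needs neither assumption.

**Corollary C′.** Suppose that $b_n\in K$ has logarithmic Weil height $o(n)$. Then either the unit circle is a natural boundary of $\sum b_nz^n$, or $b_n$ is eventually a rational function of $n$ on each class modulo some $q$. In particular, if the coefficients of a D-finite series have height $o(n)$, they have height $O(\log n)$.

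Indeed, the numerators and denominators of such $b_n$ are $e^{o(n)}$, so exponentially small terms eventually vanish, and a D-finite function has finitely many singularities. The problem of classifying the height growth of D-finite series is raised in [BNZ].

If $\limsup\frac1n\log F(n)<h$, then case (ii) holds with $\mathcal D=\emptyset$, and Theorem B says nothing about the actual, larger, circle of convergence. We do not classify the behaviour on that circle for individual $S$. We do settle it for almost all $S$, whatever the growth rate.

**Theorem D.** Fix $\mathbb K$, $\xi$ and $0<p<1$. Put each place of $\mathcal U$ in $T$ independently with probability $p$. Almost surely, the zeta function of $\theta_{\xi,T}$ has its circle of convergence as a natural boundary.

### Method

To prove Theorem C we find intervals, of length $L$ say, on which few $\log H_n$ are comparable to $L$. On such an interval one polynomial of degree $o(L)$ clears all the small denominators, and the terms with large denominators are negligible. This makes $b_n$ approximately rational on residue classes (§3). A maximality argument and a harmonic measure estimate then carry this structure to all larger $n$ (§4).

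Auxiliary polynomial multipliers appear in [BNZ, BGNS], where they remove a sparse set of indices. Lemma 2 is a version of Fekete's construction of small integral polynomials. Lemma 6 is modelled on Beurling's gap theorem (see [K]).

## 2. Proof of Theorem A

Take $\mathbb K=\mathbb Q$. Let $T_1$ and $T_2$ be the sets of odd primes modulo which $2$ has odd and even order, respectively. Every prime factor of $2^m+1$ lies in $T_2$. For odd $m$, every prime factor of $2^m-1$ lies in $T_1$.

(a) Take $\theta=\theta_{2,T_1}$. If $n=2^km$ with $m$ odd, then
$$2^n-1=(2^m-1)\prod_{i<k}(2^{2^im}+1).$$
So (1) gives $F(n)=2^m-1$. The formula follows from $\sum_{m\text{ odd}}y^m/m=\frac12\log\frac{1+y}{1-y}$.

(b) Take $\theta=\theta_{2,T_2}\times\theta_{-2,T_1}$. For odd $n$, the $T_2$-part of $2^n-1$ and the $T_1$-part of $2^n+1$ are both $1$, so $F(n)=1$. For even $n$ we get $F(n)=2^n-1$. Hence $\log\zeta_\theta(z)=\log(1+z)-\frac12\log(1-4z^2)$. ∎

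## 3. Theorem C: local structure

### 3.1 Preliminaries

Enlarge $K$ so that $\sqrt{-1}\in K$, and put $d=[K:\mathbb Q]$. If $G_n=0$, redefine $H_n=3^n$. Taking norms gives Liouville's inequality:
$$y\in O_K\setminus\{0\},\ \ \|y\|\le e^M\quad\Longrightarrow\quad |y|\ge e^{-dM}.\tag{2}$$

**Lemma 1.** There is $C_0=C_0(d)$ with the following property. Let $P,Q,G\in O_K$ have house at most $e^M$, where $M\ge1$, and let $H$ be a positive integer. If $Q\ne0$ and $|PG/H-Q|\le e^{-C_0M}$, then $H\le e^{(d+3)M}$ and $PG/H=Q$.

*Proof.* By (2), $|PG|/H\ge\frac12e^{-dM}$, which gives the bound on $H$. Then $PG-QH$ has house at most $e^{(d+5)M}$ and modulus at most $e^{(d+3-C_0)M}$. By (2) it vanishes if $C_0$ is large. ∎

**The factor $D$.** Let $\Gamma$ be the group generated by the $\alpha_j$. Choose a homomorphism $\nu:\Gamma\to\mathbb Z$ with every $\nu(\alpha_j)\ne0$. Replacing $\alpha_j$ by $\alpha_j^{-1}$ only rotates the power series and changes its sign. So we may assume that every $\nu(\alpha_j)>0$. Then
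$$D(n)=1+\sum_{\chi\in\mathcal X}c_\chi\chi^n,$$
where $\mathcal X\subset\Gamma$ is finite, $c_\chi\in\mathbb Z$, and $\nu>0$ on $\mathcal X$.

**A contour.** Put $a_n=D(n)b_n$ and $\phi(w)=\sum a_nw^{-n-1}$. By hypothesis, $\phi$ is holomorphic in $|w|>1$ and near a set
$$\Sigma=\{e^{u+it}:u\ge-\sigma,\ |t-t_0|\le\delta\},\qquad \sigma>0,\quad 0<\delta<\pi.$$
We may choose $t_0$ so that $e^{it_0}$ is not an element of $\Gamma$ times a root of unity. For $\varepsilon>0$ let $\mathcal C_\varepsilon$ be the boundary of $\{|w|<e^\varepsilon\}\setminus\Sigma$. Then
$$a_n=\frac1{2\pi i}\int_{\mathcal C_\varepsilon}\phi(w)w^n\,dw.\tag{3}$$
Let $J=\{e^{it}:\delta\le|t-t_0|\le\pi\}$.

**A small polynomial.** Write $|W|_1$ for the sum of the moduli of the coefficients of a polynomial $W$. The *other embeddings* of $K$ are those different from the given one and its complex conjugate.

**Lemma 2.** There is a nonconstant $W\in O_K[X]$ with $W(0)\ne0$, with $|W|\le\frac12$ on $J$, and with $|\iota W|_1\le1$ for every other embedding $\iota$.

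*Proof.* The arc $J$ has transfinite diameter less than $1$. So some monic $W_0\in\mathbb C[X]$, of degree $t$ say, has $\mu=\sup_J|W_0|<1$.

The polynomials in $O_K[X]$ of degree less than $tm$ form a lattice of covolume $e^{O(m)}$ in a product of $d/2$ copies of $\mathbb C^{tm}$. In the copy for the given embedding, take the polynomials
$$\sum_{i<t,\ j<m}y_{ij}X^iW_0^j,\qquad |y_{ij}|\le \mu^{-j}/(2tm).$$
In the remaining copies, take the polynomials whose coefficients have modulus at most $1/(tm)$. The basis $X^iW_0^j$ is unitriangular, so the resulting convex body has volume $\mu^{-tm(m-1)}e^{-O(m\log m)}$.

For large $m$, Minkowski's theorem gives a nonzero lattice point in this body. Divide it by a power of $X$ to obtain $W$. By taking norms, no nonzero constant satisfies the stated bounds. ∎

Fix a common multiple $q$ of the orders of the roots of unity that are zeros of $W$. A *quasi-polynomial* will mean a function on $\mathbb Z$ that is polynomial on each class modulo this $q$.

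Let $U\in O_K[X]$ be a positive integer multiple of $\prod_{\chi\in\mathcal X}(X^q-\chi^q)$. Let $B_0\ge1$ bound $|\iota U|_1$ for all embeddings $\iota$, and put $\vartheta=e^{-1}B_0^{-d}$. Let $V$ be $U$ times a power of $W$ so high that $|V|<\vartheta$ on $J$. Every root of unity that is a zero of $V$ has order dividing $q$.

Choose $0<\varrho<1$ such that $|V|\le\vartheta$ within distance $2\varrho$ of $J$. We use only contours with $e^\varepsilon\le1+\varrho$. Each point of such a contour either lies within $\varrho$ of $J$ or has modulus at most $e^{-\sigma'}$, where $\sigma'=\min(\sigma,\varrho)$.

**A majorant.** Baker's theorem [B, Theorem 3.1] gives $|D(n)|\ge n^{-C}$ for $n\ge2$. Every locally bounded $o(x)$ function has an increasing concave $o(x)$ majorant. So we can fix an increasing concave function $\Omega:[0,\infty)\to[1,\infty)$ with $\Omega(x)=o(x)$ such that
$$\|G_n\|\le e^{\Omega(n)},\qquad |D(n)|\ge e^{-\Omega(n)}\qquad(n\ge1),$$
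and such that for every $x$ one of our contours satisfies
$$e^{3\varepsilon x}\int_{\mathcal C_\varepsilon}|\phi(w)|\,|dw|\le e^{\Omega(x)}.\tag{4}$$
Concavity implies that $\Omega(x)/x$ is decreasing. From now on, constants may depend on all the data fixed so far.

### 3.2 Integral sequences on an interval

An interval $[x,x+L)$ means a set of $L$ consecutive integers. Let $E$ be the shift operator on sequences, and let $\Delta=E-1$.

**Lemma 3.** There is $0<\varepsilon_0<1$ with the following property. Let $I=[x,x+L)$ with $L\le x$, and let $\Omega(x)\le M\le\varepsilon_0L$. Let $v:I\to O_K$ satisfy $\|v(n)\|\le e^M$ and
$$\Big|v(n)+\sum_{\chi\in\mathcal X}c_\chi\chi^nQ_\chi(n)-\sum_{0\le j<r}p_j(n)a_{n+j}\Big|\le e^{-L}\qquad(n\in I).$$
Here $r\le M$, the $Q_\chi$ are quasi-polynomials of degree at most $M$, and the $p_j$ are complex polynomials of degree at most $M$ with $|p_j|\le e^M$ on $I$. Then $v$ agrees on $I$ with a quasi-polynomial of degree at most $M$.

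*Proof.* Let $k=\lceil C_1M\rceil$. We first choose $C_1>1$ large, and then $\varepsilon_0$ small.

Take $n$ with $[n,n+k\deg V]\subset I$. Since $k>M$, the operator $V(E)^k$ kills each $\chi^nQ_\chi(n)$. By (3) and Newton's interpolation formula,
$$V(E)^k\big[p_j(n)a_{n+j}\big]=\frac1{2\pi i}\int_{\mathcal C_\varepsilon}\phi(w)w^{n+j}\sum_{l\le M}(\Delta^lp_j)(n)\,w^l\,\frac{(V^k)^{(l)}(w)}{l!}\,dw .$$
We have $|\Delta^lp_j(n)|\le2^le^M$. Apply (4) and Cauchy's estimates on discs of radius $\varrho$. With $C$ independent of $C_1$, this gives
$$|V(E)^kv(n)|\le e^{CM}\big(\vartheta^k+C^ke^{-\sigma'x}\big)+C^ke^{-L}\le3e^{CM}\vartheta^k,$$
where the last inequality holds once $\varepsilon_0$ is small in terms of $C_1$.

Under each other embedding, the algebraic integer $V(E)^kv(n)$ has modulus at most $B_0^ke^M$. Its norm therefore has modulus at most $9e^{(2C+d)M-2k}$. This is less than $1$ if $C_1=C+d+2$. Hence $V(E)^kv(n)=0$.

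It follows that $v(n)=\sum_\rho R_\rho(n)\rho^n$ on $I$, where $\rho$ runs over the zeros of $V$ and the polynomials $R_\rho$ have degree $O(M)$.

Suppose that $R_\rho\ne0$. Applying a suitable product of $O(M)$ operators $E-\rho'$, with $V(\rho')=0$, turns $v$ into $c\rho^n$ with $c\ne0$, on an interval of length at least $L/2$. These values have height $O(M)$, because multiplication by an integer of size $e^{O(M)}$ makes them algebraic integers of house $e^{O(M)}$. Comparing the two ends of the interval shows that $\rho$ has height $O(M/L)=O(\varepsilon_0)$. Since $V$ has finitely many zeros, for small $\varepsilon_0$ this height is zero. By Kronecker's theorem $\rho$ is a root of unity, so $\rho^q=1$.

Thus $v$ is a quasi-polynomial of degree $O(M)$. Let $j$ be its degree on a class where it is not identically zero. There, its $j$-th difference with step $q$ is a nonzero $y\in O_K$, and its $j$-th difference with step $6q$ is $6^jy$. Both can be computed inside $I$. Hence $6^j\le\|6^jy\|\le2^je^M$, and so $j\le M$. ∎

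### 3.3 Clearing denominators

For $0<\eta\le1$, call $I=[x,x+L)$ an *$\eta$-window* if $\Omega(x)\le\eta L$ and $L\le\eta x$. In particular $L\ge1/\eta$. Put $\psi(u)=\min(u,1/u)$, with $\psi(0)=0$, and define the *cost* of $I$ by
$$\kappa(I)=\frac1L\sum_{n\in I}\psi\Big(\frac{\log H_n}L\Big).$$
A quasi-polynomial has *complexity at most $M$ on $I$* if it maps $\mathbb Z$ into $O_K$, has degree at most $M$, and has house at most $e^M$ on $I$.

**Proposition 4.** Consider a sequence of $\eta$-windows $I=[x,x+L)$ along which $\eta\to0$ and $\kappa(I)\to0$. For all but finitely many of them, there are a nonzero $\mathbb Z$-valued polynomial $P$ and a quasi-polynomial $Q$, both of complexity $o(L)$ on $I$, such that
$$|P(n)b_n-Q(n)|\le e^{-L}\qquad(n\in I).$$

*Proof.* We use the inequality $\sum_{l\le tL}\binom Ll\le(e/t)^{tL}$ for $0<t\le1$.

*Step 1: the denominators.* Put $t=\max(5\sqrt{\kappa(I)},L^{-1/2})$, so that $t\to0$. There are more than $e^{t^2L^2}$ polynomials
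$$\sum_{l\le tL}y_l\binom{X-x}l,\qquad y_l\in\mathbb Z,\quad0\le y_l\le e^{tL}.$$
Since $u\le16\psi(u)$ for $0\le u\le4$, the product of the $H_n$ with $n\in I$ and $H_n\le e^{4L}$ is at most $e^{16\kappa(I)L^2}$. So two of these polynomials have congruent values modulo $H_n$ at every such $n$. Their difference $P_*\ne0$ has complexity $o(L)$.

For $n\in I$, set $u(n)=P_*(n)b_n$ if $H_n\le e^{4L}$, and $u(n)=0$ otherwise. Then
$$u(n)\in O_K,\qquad\|u(n)\|\le e^{o(L)},\qquad|P_*(n)b_n-u(n)|\le e^{-3L}.\tag{5}$$

*Step 2: the factor $D$.* Fix a small $\beta>0$ and put $\beta'=\beta\log(e/\beta)$. We assume $4\beta'<\varepsilon_0$. For a finite set $B\subset\Gamma$, let $\partial B=\{\gamma\in B:\gamma\mathcal X\not\subset B\}$. Since $\Gamma$ is finitely generated and abelian, a large box $B$ satisfies $|\partial B|\le\beta|B|/(2d)$.

Fix such a $B$. Put $r=|B|$ and $I'=[x,x+L-r)$. Fix a positive integer $m$ such that $m\gamma^j\in O_K$ for all $\gamma\in B$ and $0\le j<r$. With integer unknowns $y_{jl}$, define
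$$P_j(X)=\sum_{l\le\beta L}y_{jl}\binom{X-x}l,\qquad v_\gamma(n)=m\sum_{j<r}\gamma^jP_j(n)u(n+j)\quad(\gamma\in B,\ n\in I').$$

We require that $v_\gamma=0$ for all $\gamma\in\partial B$. In an integral basis of $O_K$, this is a system of at most $\beta rL/2$ integer linear equations in at least $\beta rL$ unknowns. Its coefficients have modulus at most $e^{(\beta'+o(1))L}$. Siegel's lemma gives a nonzero solution with $|y_{jl}|\le e^{(\beta'+o(1))L}$. All the $P_j$ and $v_\gamma$ then have house at most $e^{(2\beta'+o(1))L}$ on $I'$. Put $M=3\beta'L$.

For $\gamma\in B\setminus\partial B$ and $n\in I'$ we have
$$v_\gamma(n)+\sum_{\chi\in\mathcal X}c_\chi\chi^nv_{\gamma\chi}(n)=m\sum_{j<r}\gamma^jP_j(n)D(n+j)u(n+j).$$
By (5), the right side is within $e^{-L}$ of $\sum_{j<r}m\gamma^jP_j(n)P_*(n+j)\,a_{n+j}$. Also $\nu(\gamma\chi)>\nu(\gamma)$. So Lemma 3 and descending induction on $\nu(\gamma)$ show that every $v_\gamma$ with $\gamma\in B$ is a quasi-polynomial of degree at most $M$ on $I'$.

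The Vandermonde matrix $(\gamma^j)_{\gamma\in B,\,j<r}$ is invertible. Hence each $P_j(n)u(n+j)$ agrees on $I'$ with a quasi-polynomial $Q_j$ of degree at most $M$. This $Q_j$ takes values in $O_K$ at more than $M$ consecutive members of each class, and therefore on all of $\mathbb Z$.

Choose $j$ with $P_j\ne0$. Let $Z$ be the monic polynomial whose zeros are the $r$ points of $I\setminus(I'+j)$. Put
$$P(n)=Z(n)P_j(n-j)P_*(n),\qquad Q(n)=Z(n)Q_j(n-j).$$
Far enough along the sequence, these have complexity at most $4\beta'L$, and (5) gives the required inequality. Since $\beta$ was arbitrarily small, a diagonal choice gives complexity $o(L)$. ∎

## 4. Theorem C: from one window to all large $n$

### 4.1 A maximal set of classes

Let $\mathcal A$ be a union of classes modulo $q$. Say that $\mathcal A$ is *$\eta$-light on $I$* if $I$ is an $\eta$-window and $H_n\le e^{\eta|I|}$ for all but at most $\eta|I|$ of the $n\in I\cap\mathcal A$. Say that $\mathcal A$ is *light* if, for every $\eta$, it is $\eta$-light on some window. The empty set is light because $\Omega(x)=o(x)$. **Fix a maximal light set $\mathcal A$.**

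**Lemma 5.**

(a) For every $0<\epsilon<1$ there are an $\epsilon$-window $I_0$, a nonzero $\mathbb Z$-valued polynomial $P$, and a quasi-polynomial $Q$ with these properties:

- $P$ and $Q$ have complexity at most $\epsilon|I_0|$ on $I_0$;
- $Q$ vanishes identically on exactly the classes outside $\mathcal A$;
- $P(n)b_n=Q(n)$ whenever $n\in I_0$ and $Q(n)\ne0$.

(b) For every $\epsilon>0$ there is $\eta>0$ with the following property. If $\mathcal A$ is $\eta$-light on $I$, then $I$ has a subinterval $I'$ of length $L'\ge\eta|I|$ such that $H_n\ge e^{3L'}$ for all but at most $\epsilon L'$ of the $n\in I'\setminus\mathcal A$.

*Proof.* Take any sequence of intervals $I$ on which $\mathcal A$ is $\eta$-light, with $\eta\to0$. Choose $m\to\infty$ with $2^m\le\eta^{-1/2}$.

Take an initial segment of $I$ of length $2^k>|I|/2$. For $0\le i<m$, divide it into $2^i$ equal intervals. Their average cost is $2^{-k}\sum_n\psi(2^{i-k}\log H_n)$, the sum being over the segment. Now $\sum_{i\in\mathbb Z}\psi(2^iu)\le4$ for every $u\ge0$. So one of these intervals, $I'$, has $\kappa(I')\le4/m$. Its length satisfies $L'\ge\eta^{1/2}|I|$, and $\mathcal A$ is $2\eta^{1/2}$-light on it.

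Apply Proposition 4 to the intervals $I'$. Let $\mathcal A'$ be the union of the classes on which $Q$ is not identically zero, and pass to a subsequence on which $\mathcal A'$ is constant.

If $n\in I'$ and $Q(n)\ne0$, then Lemma 1 gives $H_n\le e^{o(L')}$ and $P(n)b_n=Q(n)$. Since $Q$ has $o(L')$ zeros in $\mathcal A'$, the set $\mathcal A'$ is light.

If $n\in I'\setminus\mathcal A'$ and $P(n)\ne0$, then $|b_n|\le e^{-L'}$. Hence $H_n\ge e^{L'/2}$, by (2) if $G_n\neq0$ and by our convention if $G_n=0$. The polynomial $P$ has $o(L')$ zeros, $\psi\ge\frac13$ on $[\frac12,3]$, and $\kappa(I')\to0$. Therefore all but $o(L')$ of the $n\in I'\setminus\mathcal A'$ satisfy $H_n\ge e^{3L'}$.

In particular $\mathcal A\subset\mathcal A'$, so $\mathcal A=\mathcal A'$ by maximality. This proves (a). If (b) failed, there would be a counterexample $I$ for each $\eta=1/j$. The argument just given, applied to that sequence, yields a contradiction. ∎

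### 4.2 Smallness at many scales

**Lemma 6.** Let $0<\tau<\pi$. There is $\varepsilon_1>0$ such that, for every $\eta>0$, there is $m\ge1$ for which the following holds for all large integers $N$.

Let $\Phi$ be holomorphic near the disc $|s|\le R=10\cdot2^mN$, with $|\Phi(s)|\le e^{\tau|\operatorname{Im}s|}$ on that disc. Suppose that for each $\ell=2^iN$, $0\le i<m$, the interval $[-2\ell,-\ell)$ contains an interval $I'$ of length $L'\ge\eta\ell$ on which $|\Phi(n)|\le e^{-2L'}$ with at most $\varepsilon_1L'$ exceptions. Then $|\Phi(0)|\le e^{-N}$.

*Proof.* Let $t$ be a real point in the middle third of one such $I'$, and put $\rho=L'/4$. Let $n_0<\dots<n_k$ be the non-exceptional integers with $|n_j-t|<\rho$. Let $p$ be the Lagrange polynomial interpolating $\Phi$ at these points. On $|s-t|\le\rho$,
$$|p(s)|\le e^{-2L'}\sum_{j=0}^k\frac{(2\rho)^k}{j!\,(k-j)!}=e^{-2L'}\frac{(4\rho)^k}{k!}\le e^{-L'}.$$
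For $u\le\rho$ and large $N$, at least $2u-1-4\varepsilon_1\rho\ge2(u-3\varepsilon_1\rho)$ of the $n_j$ lie within distance $u$ of $t$. Jensen's formula gives
$$\log|\Phi(t)-p(t)|\le\log2+\frac{2\tau\rho}\pi-2\rho\Big(1-3\varepsilon_1-3\varepsilon_1\log\frac1{3\varepsilon_1}\Big).$$
Since $\tau<\pi$, we can choose $\varepsilon_1$ and $c_1>0$, depending only on $\tau$, so that $|\Phi(t)|\le e^{-c_1L'}$ on each of these middle thirds.

Write $y=\operatorname{Im}s$. The function $\log|\Phi(s)|-\tau y$ is subharmonic and nonpositive in the upper half of the disc. The Poisson kernel of this half-disc at a point $t$ of its diameter is
$$\frac y\pi\Big(\frac1{|s-t|^2}-\frac{R^2}{|R^2-ts|^2}\Big).$$
For $|s|=N$ and $\ell\le|t|\le2\ell$, this is at least $y/(10\pi\ell^2)$, because $N\le\ell\le R/20$. Summing over the $m$ middle thirds, and arguing in the same way in the lower half-disc, we obtain
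$$\log|\Phi(s)|\le\Big(\tau-\frac{c_1\eta^2m}{30\pi}\Big)|y|\qquad(|s|=N).$$
Choose $m$ so that the bracket is at most $-\pi/2$. The mean of $|y|$ on this circle is $2N/\pi$, so $\log|\Phi(0)|\le-N$. ∎

### 4.3 End of the proof

Put $w_1=-e^{it_0}$. By the choice of $t_0$, there is $\tau\in[\pi-\delta,\pi)$ such that $|\arg(\chi\upsilon/w_1)|\le\tau$ whenever $\chi\in\mathcal X\cup\{1\}$ and $\upsilon^q=1$. Make the following choices in order.

1. Take $\varepsilon_1$ from Lemma 6.
2. Take $\eta$ from Lemma 5(b), applied with $\varepsilon_1/2$.
3. Take $m$ from Lemma 6.
4. Take $\lambda>0$ with $10\cdot2^m\lambda\le\frac12\min(1,\eta,\sigma/\delta)$.
5. For a sufficiently small $\epsilon$, take $I_0=[x_0,x_0+L_0)$, $P$ and $Q$ from Lemma 5(a).

We prove by induction on $n\ge x_0$ that
$$Q(n)\ne0\quad\Longrightarrow\quad P(n)b_n=Q(n).\tag{6}$$
This holds on $I_0$. Let $x\ge x_0+L_0$, and assume (6) on $[x_0,x)$. Put
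$$Y=x-x_0\ge L_0\ge1/\epsilon,\qquad N=\lfloor\lambda Y\rfloor,\qquad R=10\cdot2^mN.$$
Here $o(Y)$ will denote a quantity bounded by $\epsilon'Y$, where $\epsilon'\to0$ as $\epsilon\to0$, *uniformly in $x$*. Thus a single choice of $\epsilon$ serves for the whole induction.

*Size estimates.* Since $\Omega(x)/x$ decreases,
$$\Omega(x)\le\Omega(x_0)(1+Y/x_0)\le2\epsilon Y.$$
Apply Newton's formula with step $q$, starting from the first member of each class in $I_0$. On the disc $|s-x_0|\le2Y$, it bounds $P$, the $q$ polynomials making up $Q$, and all their conjugates by
$$\sum_{l\le\epsilon Y}2^le^{\epsilon Y}\binom{4Y}l=e^{o(Y)}.$$

*Interpolation.* Using a contour that satisfies (4), and principal branches, define the entire function
$$g(s)=\frac1{2\pi i}\int_{\mathcal C_\varepsilon}\phi(w)(w/w_1)^s\,dw.$$
By (3), $g(n)=w_1^{-n}a_n$. On the inner arc of the contour we have $|w|=e^{-\sigma}$, and elsewhere on it we have $|\arg(w/w_1)|\le\pi-\delta$. On the disc $|s-x|\le R$ we have $\delta|\operatorname{Im}s|\le\sigma\operatorname{Re}s$ and $\operatorname{Re}s\le3x$. Therefore $|g(s)|\le e^{\Omega(x)+\tau|\operatorname{Im}s|}$ on that disc.

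Write $Q(n)=\sum_{\upsilon^q=1}Q_\upsilon(n)\upsilon^n$ with polynomials $Q_\upsilon$. With the convention $c_\chi=1$ for $\chi=1$, put
$$\Psi(s)=P(s)g(s)-\sum_{\chi\in\mathcal X\cup\{1\}}\ \sum_{\upsilon^q=1}c_\chi Q_\upsilon(s)(\chi\upsilon/w_1)^s .$$
Then
$$\Psi(n)=w_1^{-n}D(n)\big(P(n)b_n-Q(n)\big).$$
Moreover $|\Psi(s)|\le e^{M+\tau|\operatorname{Im}s|}$ on $|s-x|\le R$, for some $M$ with $0\le M=o(Y)$.

*Smallness to the left of $x$.* If $n\in[x_0,x)$ and $Q(n)\ne0$, then (6) and Lemma 1 give $\Psi(n)=0$ and $H_n\le e^{o(Y)}$. Also $Q$ has only $o(Y)$ zeros in $\mathcal A$. So $\mathcal A$ is $\eta$-light on each interval $[x-2\ell,x-\ell)$ with $\ell=2^iN$, $0\le i<m$.

In each of these intervals, Lemma 5(b) supplies a subinterval $I'$ of length $L'\ge\eta\ell$. For all but $\varepsilon_1L'/2$ of the $n\in I'\setminus\mathcal A$ we have
$$|\Psi(n)|=|D(n)P(n)b_n|\le e^{o(Y)-3L'}\le e^{-2L'}.$$
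For all but $o(Y)\le\varepsilon_1L'/2$ of the $n\in I'\cap\mathcal A$ we have $\Psi(n)=0$.

*Conclusion.* Lemma 6, applied to $e^{-M}\Psi(x+s)$, gives $|\Psi(x)|\le e^{M-N}$. Since $|D(x)|\ge e^{-\Omega(x)}$, it follows that
$$|P(x)b_x-Q(x)|\le e^{-\lambda(x-x_0)/2}.\tag{7}$$
Lemma 1 now gives (6) at $x$. This completes the induction, and shows that (7) holds for all $x\ge x_0+L_0$.

On each class in $\mathcal A$, (6) gives $b_n=Q(n)/P(n)$ for all large $n$. On each other class, $Q$ vanishes and $|P(n)|\ge1$ for large $n$, so (7) shows that $b_n$ decays exponentially. This proves Theorem C. ∎

## 5. Proof of Theorem B

The dual group $\mathcal M=\widehat X$ is a countable module over $\Lambda=\mathbb Z[t^{\pm1}]$, of finite torsion-free rank as an abelian group. We use these standard facts [S].

- Ergodicity means that every $t^n-1$ is injective on $\mathcal M$.
- $F(n)=|\mathcal M/(t^n-1)\mathcal M|$.
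- Entropy is additive in exact sequences, and is the supremum of the entropies of finitely generated submodules.
- Finite modules have entropy zero. For $f\neq0$, the entropy of $\Lambda/(f)$ is the logarithmic Mahler measure of $f$.

A finitely generated module of finite rank has a filtration whose factors are finite or of the form $\Lambda/(f_i)$. Here each $f_i$ is a rational prime or a nonconstant irreducible polynomial.

Choose a finitely generated submodule $\mathcal N\subset\mathcal M$ of full rank. Below, $\mathcal N'$ always denotes a finitely generated submodule of $\mathcal M$ containing $\mathcal N$. If $\mathcal N'/\mathcal N$ is infinite, it has a factor $\Lambda/(p)$ with $p$ prime, so its entropy is at least $\log2$. Since $h$ is finite, after finitely many enlargements of $\mathcal N$ we may assume that every $\mathcal N'/\mathcal N$ is finite.

Define the *characteristic polynomial* to be $f=\prod f_i$, the product over a filtration of $\mathcal N$. Then $h$ is the logarithmic Mahler measure of $f$. Each $(f_i)$ is a minimal prime of the support of $\mathcal N$, hence an associated prime. By ergodicity, no zero of $f$ is a root of unity.

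**Lemma 7.**

(a) $H(n)$ is a positive integer, and $H(n)$ divides $H(kn)$.

(b) $H(k\ell)\equiv H(k)\pmod\ell$ for all primes $\ell\nmid F(k)$.

(c) If $H$ is bounded, then $H\equiv1$.

*Proof.* (a) Let $\varphi$ be a monic divisor of some $t^n-1$. The ratio $|\operatorname{coker}\varphi|/|\ker\varphi|$ is multiplicative in exact sequences and equals $1$ on finite modules. Since $\varphi$ is injective on $\mathcal M$, for every $\mathcal N'$ we get
$$|\mathcal N'/\varphi\mathcal N'|=A_\varphi:=\prod_{\varphi(\upsilon)=0}|f(\upsilon)|.$$
The group $\mathcal M/\varphi\mathcal M$ is the directed union of the images of these groups of order $A_\varphi$. So it is a quotient of one of them, and $H_\varphi=A_\varphi/|\mathcal M/\varphi\mathcal M|$ is a positive integer. For $\varphi=(t^{kn}-1)/(t^n-1)$, injectivity gives $H(kn)=H(n)H_\varphi$.

(b) The map $\theta^k$ permutes the fixed points of $\theta^{k\ell}$ in cycles of length $1$ or $\ell$. Hence $F(k\ell)\equiv F(k)\pmod\ell$. The same holds for $A$, which counts periodic points on the dual of $\mathcal N$. Now divide.

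(c) Suppose $H(n)>1$. Put $k=A(n)$ and $\varphi=(t^{kn}-1)/(t^n-1)$. Choose $\mathcal N'$ mapping onto $\mathcal M/\varphi\mathcal M$.

The map $\mathcal N'/(t^n-1)\mathcal N'\to\mathcal M/(t^n-1)\mathcal M$ is not injective. So some $y\in\mathcal M\setminus\mathcal N'$ has $(t^n-1)y\in\mathcal N'$. Since $k$ kills $\mathcal N'/(t^n-1)\mathcal N'$, injectivity of $t^n-1$ gives $ky\in\mathcal N'$. As $\varphi\equiv k$ modulo $t^n-1$, we get $\varphi y\in\mathcal N'$, while $\varphi y\notin\varphi\mathcal N'$.

Thus $\mathcal N'/\varphi\mathcal N'\to\mathcal M/\varphi\mathcal M$ is surjective but not injective. Hence $H(kn)>H(n)$, and iterating shows that $H$ is unbounded. ∎

*Proof of Theorem B.* Let $\alpha_j$ be the zeros of $f$ of modulus one, with multiplicity, and put $D(n)=\prod_j(1-\alpha_j^n)$. These zeros come in conjugate pairs. So, for some $c_0>0$,
$$e^{-hn}F(n)=\frac{D(n)}{H(n)}+O(e^{-c_0n}).\tag{8}$$

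Suppose that (i) fails. Then $z\zeta_\theta'/\zeta_\theta=\sum F(n)z^n$ continues analytically across some point of $|z|=e^{-h}$. By (8), Theorem C applies to $b_n=1/H(n)$. So on each class modulo some $q$, either $H(n)\ge e^{cn}$ for large $n$, or $H(n)$ is eventually a rational function of $n$.

In the second case the rational function takes integer values at all large members of the class, so it is a polynomial $\Pi\in\mathbb Q[X]$. For any $k\ge1$ in the class and all large primes $\ell\equiv1\pmod q$, Lemma 7(b) gives
$$H(k)\equiv H(k\ell)=\Pi(k\ell)\equiv\Pi(0)\pmod\ell.$$
Hence $H(k)=\Pi(0)$, and $H$ is constant on the whole class.

Suppose that $H$ is constant on the class of $k$, and that $\gcd(k',q)$ divides $k$. Choose $u\ge1$ with $uk'\equiv k\pmod q$. For every $n\equiv k'\pmod q$, the integer $H(n)$ divides $H(un)=H(k)$. So $H$ is bounded, and therefore constant, on the class of $k'$, and $H(k')$ divides $H(k)$. This gives (ii), with $\mathcal D$ the set of divisors of $q$ on whose class $H$ is constant.

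Conversely, assume (ii). Put $\beta(n)=1/H(n)$ if $\gcd(n,q)\in\mathcal D$, and $\beta(n)=0$ otherwise. Then $\beta$ is a rational-valued function of $\gcd(n,q)$. By Möbius inversion, it is a rational linear combination of the indicator functions $\frac1k\sum_{\upsilon^k=1}\upsilon^n$ with $k\mid q$. So (8) gives
$$F(n)=\sum_j r_j\lambda_j^n+O\big(e^{(h-c')n}\big),$$
where the sum is finite, $r_j\in\mathbb Q$, $|\lambda_j|=e^h$ and $c'>0$.

Therefore $\zeta_\theta(z)$ is $\prod_j(1-\lambda_jz)^{-r_j}$ times a function that is holomorphic and zero-free in $|z|<e^{c'-h}$. So (i) fails, and a power of $\zeta_\theta$ is meromorphic in that disc. ∎

*Proof of Corollary B′.* The radius of convergence is $e^{-h}$. If (i) fails, the growth hypothesis with $k=q$ forces $q\in\mathcal D$. Then $H$ is bounded, so $H\equiv1$ by Lemma 7(c).

If $H\equiv1$, write $f=a\prod_i(t-\xi_i)$. Then $F(n)=\pm(\pm a)^n\prod_i(\xi_i^n-1)$, with signs independent of $n$. This is an integer linear combination of $n$-th powers, so $\zeta_\theta$ is rational. ∎

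## 6. Proof of Theorem D

We use Pólya's gap theorem [P]: if the exponents of a power series with finite positive radius of convergence have density $\delta$, then every closed arc of its circle of convergence with angle greater than $2\pi\delta$ contains a singularity.

For every large prime $\ell$ there is a place $v_\ell\in\mathcal U$ at which the residue of $\xi$ has order exactly $\ell$. Otherwise only the finitely many places with $|\xi-1|_v<1$ would contribute to $F_{\mathcal U}(\ell)$, and for large $\ell$ we would have $F_{\mathcal U}(\ell)=F_{\mathcal U}(1)$. But $F_{\mathcal U}(\ell)\to\infty$, by the product formula and Baker's bound. Let $\sigma_\ell$ be the map on subsets $T\subset\mathcal U$ that switches the membership of $v_\ell$.

Let $Z_T(z)=\sum F_T(n)z^n$, with radius of convergence $R(T)\in(0,1]$. Since the coefficients are positive, the zeta function has the same radius. It suffices to show that this circle is almost surely a natural boundary of $Z_T$.

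For nonzero $z_0\in\mathbb Q(i)$ and rational $0<s<1$, let $\mathcal E$ be the Borel set of those $T$ for which

- $|z_0|<R(T)<|z_0|+s$, and
- the Taylor series of $Z_T$ at $z_0$ converges in $|z-z_0|<3s$.

These countably many sets cover all the exceptional $T$, so it is enough to show that each has probability zero. For $T\in\mathcal E$, the disc $|z-z_0|<3s$ contains a closed arc of angle $2s$ of the circle $|z|=R(T)$.

Suppose that $\ell>2\pi/s$ and that $T$ and $T'=\sigma_\ell T$ both lie in $\mathcal E$. The difference $Z_T-Z_{T'}$ is a power series in $z^\ell$. It is regular on an arc of angle $2s$ of the circle of radius $\min(R(T),R(T'))$. By rotational symmetry it is regular on that whole circle, so it converges in a larger disc. This forces $R(T)=R(T')$.

By (1), $|F_T(n)-F_{T'}(n)|\ge F_T(n)/2$ whenever $\ell\mid n$. Hence $\sum_{\ell\mid n}F_T(n)z^n$ has radius of convergence greater than $R(T)$.

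Now fix $T\in\mathcal E$ and any finite set $\mathcal L$ of primes $\ell$ as above. Delete from $Z_T$ all terms whose index is divisible by a member of $\mathcal L$. This changes neither the circle of convergence nor the singularities on it. The remaining exponents have density $\prod_{\ell\in\mathcal L}(1-1/\ell)$. By Pólya's theorem this density is at least $s/\pi$, so $\sum_{\ell\in\mathcal L}1/\ell\le\log(\pi/s)$. Integrating over $T\in\mathcal E$ gives
$$\sum_{\ell\text{ large}}\frac{\mathbb P(\mathcal E\cap\sigma_\ell\mathcal E)}{\ell}\le\log(\pi/s).$$

On the other hand, $\mathbb P(\mathcal E\cap\sigma_\ell\mathcal E)\to\mathbb P(\mathcal E)$. Indeed, $\mathcal E$ can be approximated in measure by sets depending on finitely many places. Each such set is $\sigma_\ell$-invariant for large $\ell$, and $\sigma_\ell$ changes probabilities by a bounded factor. Since $\sum1/\ell$ diverges, $\mathbb P(\mathcal E)=0$. ∎
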